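# Perfect learning in committee machines of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee machine with $K$ hidden units and binary weights learns a binary perceptron from $\alpha N$ random examples. For $K=3$ and high temperature, the generalization error is known to jump to zero. We prove that this jump exists for every odd $K\ge3$ and at every temperature, zero included. For large $K$ it lies at $\alpha(1-e^{-\beta})=K^{(1/4+o(1))K}$. We also classify the perfect students and derive an $\alpha^{-1/3}$ law, independent of the width, for the early stage of learning.

## 1 Introduction

A network in thermal equilibrium weighs its training error against its entropy. Kinzel [1997] collects examples in which this balance changes abruptly. One of them, due to Schwarze et al [1992], is a committee of three binary perceptrons learning from a single perceptron. In the limit of high temperature its members freeze onto the teacher in two discontinuous steps, and the second step gives perfect generalization.

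Does this last transition survive at low temperature and in wider networks, and where does it lie? We obtain three results:

1. The transition exists for all odd $K\ge3$ and all temperatures. The number of examples it requires grows faster than exponentially in $K$, and we determine the exponent.
2. A typical perfect student of large width contains only about $\sqrt K$ copies of the teacher. Most other members cancel in pairs.
3. Approximate learning is much cheaper. At positive temperature the error first decays as $\alpha^{-1/3}$, with constants independent of $K$.

For a single binary perceptron the transition was located at $\alpha\simeq1.245$ by Györgyi [1990], see also Seung et al [1992]. Schwarze and Hertz [1993] used replicas for wide committees with a committee as teacher, and found transitions when the number of examples is proportional to the number of weights. The rigorous theories of Barbier et al [2019] and Aubin et al [2018] concern students matched to their teacher. For students wider than the teacher there are general upper bounds on the error [Haussler et al 1996, Buzaglo et al 2024, Vaintrob and Hänni 2026]. The zero temperature bound of Buzaglo et al gives $\varepsilon_g=O(K/\alpha)$ here, but does not decide when the error vanishes. I know of no earlier determination of this threshold for general $K$.

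The proofs use no replicas. We compare energy and entropy in the manner of Seung et al and Haussler et al. The new ingredient is an inequality between the entropy of the weights and the generalization error, together with a construction which shows that its exponent is sharp.

## 2 Committee machine

Let $K=2r+1\ge3$. The teacher $\boldsymbol B$ and the members $\boldsymbol W_1,\dots,\boldsymbol W_K$ of the student lie in $\{\pm1\}^N$. Their outputs are
$$\sigma_B=\operatorname{sign}\boldsymbol B\cdot\boldsymbol S,\qquad \sigma=\operatorname{sign}\sum_{k=1}^K\operatorname{sign}\boldsymbol W_k\cdot\boldsymbol S .$$
The $P=\alpha N$ training inputs are independent standard Gaussian vectors. Let $\varepsilon_t$ be the number of misclassified examples, and $\varepsilon_g$ the probability of $\sigma\ne\sigma_B$ on a new input. A student with $\varepsilon_g=0$ is called *perfect*.

The student is drawn with probability $e^{-\beta\varepsilon_t}/Z$, where $0<\beta\le\infty$. We put
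$$\lambda=1-e^{-\beta},\qquad a=\lambda\alpha .$$
At high temperature $a$ reduces to the usual parameter $\beta\alpha$.

The limit $N\to\infty$ is taken at fixed $K$ and $\beta$. "With high probability" (w.h.p.) refers to the examples and to the draw of the student. The letters $c,C$ denote positive absolute constants which may change from line to line. With a sufficiently large absolute constant $C_0$ we define
$$\varepsilon_0=K^{-K/4}e^{-C_0K\sqrt{\ln K}},\qquad a_-=\max\Big\{\frac18,\;K^{K/4}e^{-C_0K\ln\ln K}\Big\},\qquad a_+=\frac K{\varepsilon_0}.$$

**Theorem 1.** *Let the examples be added one at a time. There is a number $P^*$, depending on the examples, with the following properties.*

*(a) The Gibbs probability of $0<\varepsilon_g\le\varepsilon_0$ tends to zero in probability, uniformly in $P$.*

*(b) W.h.p. $a_-\le\lambda P^*/N\le a_+$.*

*(c) Let $n\to\infty$ arbitrarily slowly, with $n=o(N)$. W.h.p. the student has $\varepsilon_0<\varepsilon_g\le 2K/a_-$ after $P^*-n$ examples, and is perfect after $P^*+n$ examples.*

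Hence the transition lies at $a=K^{(1/4+o(1))K}$, and the jump has height $K^{-(1/4+o(1))K}$.

**Theorem 2.** *The number of perfect students is $(1+o(1))\,2^{rN}\sum_{j=1}^{r+1}\mathcal N_j$, where*
$$\mathcal N_j=\frac{K!}{j!\,(j-1)!\,(r+1-j)!\;2^{\,r+1-j}} .$$
*All but a vanishing fraction of them consist, for some $j$, of $j$ copies of the teacher, $j-1$ unconstrained members and $r+1-j$ pairs $\boldsymbol W_k=-\boldsymbol W_l$. The limiting probability of $j$ is proportional to $\mathcal N_j$.*

**Theorem 3.** *For $\beta<\infty$ there are positive constants $c_\beta,C_\beta$, independent of $K$, such that w.h.p.*
$$c_\beta\,a^{-1/3}\le\varepsilon_g\le C_\beta\,a^{-1/3}\qquad\text{if }1\le a\le c_\beta K^{3/4},$$
*and $\varepsilon_g\le C_\beta\min\{a^{-1/3},\,\sqrt{K\ln a}/a\}$ for every $a\ge2$.*

## 3 Error and entropy

Choose a site $i$ uniformly at random and put $w_k=B_iW_{ki}$ and $w_0=1$. Our order parameter is the joint law $p$ of $w_1,\dots,w_K$, the *type* of the student. Let $H$ be its entropy in bits. There are at most $(N+1)^{2^K}$ types. Each contains between $(N+1)^{-2^K}2^{NH}$ and $2^{NH}$ students [Cover and Thomas 2006].

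We regard the $w_k$ as unit vectors in $L^2(p)$. Their scalar products are the overlaps $R_k=\langle w_0,w_k\rangle$ and $Q_{kl}=\langle w_k,w_l\rangle$. The fields $h(w_0)=\boldsymbol B\cdot\boldsymbol S/\sqrt N$ and $h(w_k)=\boldsymbol W_k\cdot\boldsymbol S/\sqrt N$ extend linearly to Gaussian variables $h(f)$ with covariance $\langle f,f'\rangle$. Thus $\varepsilon_g=\varepsilon(p)$ is a continuous function of $p$.

Put $v_0=w_0$ and $v_k=-w_k$ for $k\ge1$. An error occurs whenever
$$h(v_0)>0\quad\text{and}\quad h(v_k)>0\text{ for at least }r+1\text{ members }k.\tag{1}$$

For a set $U$ of members, let $V_U$ be the span of $w_0$ and the $w_k$, $k\in U$. We need three elementary facts.

* The sign of the projection of $w_l$ on $V_U$ differs from $w_l$ with probability at most $\operatorname{dist}(w_l,V_U)^2$. The binary entropy satisfies $H_2(x)\le2\sqrt x$, so Fano's inequality gives
$$H(w_l\mid w_U)\le2\operatorname{dist}(w_l,V_U).\tag{2}$$
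* Suppose the $v_k$, $k\in U\cup\{0\}$, are linearly independent, with dual basis $u_k$ in $V_U$. Their Gram determinant is at most one. Hence the density of the fields $y_k=h(v_k)$ is at least
$$(2\pi)^{-(|U|+1)/2}\exp\Big(-\tfrac12\big\|\textstyle\sum_k y_ku_k\big\|^2\Big).\tag{3}$$
* Let $Y$ be a sum of independent symmetric variables, each Gaussian, uniform or two-valued, with total variance $s^2>0$. Then $\mathbb EY^4\le3s^4$, and the Paley–Zygmund inequality gives
$$\operatorname{Prob}(Y\ge s/2)=\tfrac12\operatorname{Prob}(|Y|\ge s/2)\ge3/32.\tag{4}$$

A student with $r+1$ copies of the teacher is perfect and can have entropy $r$. We now show that this much entropy and a very small error force a student close to a perfect one.

**Proposition 1.** *Let $\eta=10^{-4}$, $H\ge r-\eta$ and $\varepsilon=\varepsilon(p)\le\varepsilon_0$. Then there are a set $U$ of $r$ members and a perfect student $w^*$ such that*

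* *$w_0$ and the $w_k$, $k\in U$, are linearly independent, and $w_k^*=w_k$ on $U$;*
* *every other $w_l^*$ equals $\pm w_k$ for some $k\in U\cup\{0\}$, and $\|w_l-w_l^*\|\le e^{CK}\varepsilon$.*

*Proof.* Put
$$A=2\cdot10^5,\qquad\theta=\frac{\eta}{8A}e^{-\sqrt{\ln K}},\qquad\Lambda=\frac2\theta .$$
Choose $U$ to maximize $H(w_U)-\theta|U|$, and let $m=|U|$. Removing or adding one member shows
$$H(w_k\mid w_{U\setminus k})\ge\theta\quad(k\in U),\qquad H(w_l\mid w_U)\le\theta\quad(l\notin U).$$
By (2), each $v_k$, $k\in U$, has distance at least $1/\Lambda$ from $V_{U\setminus k}$. So the dual basis exists and $\|u_k\|\le\Lambda$ for $k\in U$. From $u_0=v_0-\sum_{k\in U}\langle v_0,v_k\rangle u_k$ we get $\|u_0\|\le2K\Lambda$.

For $l\notin U$ we write
$$v_l=\sum_{k\in U\cup\{0\}}\gamma_{lk}v_k+z_l,\qquad z_l\perp V_U,\qquad|\gamma_{lk}|\le\|u_k\| .$$
The fields $h(z_l)$ are independent of the $y_k$. We also put
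$$d=r+1-m,\qquad t=\frac1{\Lambda\sqrt K},\qquad\zeta_0=\frac\eta{4K},\qquad t_0=\frac{\zeta_0}{16K\Lambda}.$$
There are three cases. The first two will contradict $\varepsilon\le\varepsilon_0$.

**Case 1: $d\le0$.** Keep $r+1$ members of $U$. The bounds on the dual basis hold for them too. On the box $0<y_0<t_0$, $0<y_k<t$ we have (1) and $\|\sum y_ku_k\|\le\sqrt K+1$. By (3),
$$\varepsilon\ge e^{-CK}t_0\,t^{r+1}\ge K^{-K/4}e^{-CK\sqrt{\ln K}}>\varepsilon_0 .$$

**Case 2: $d\ge1$ and $\sum_{l\notin U}H(w_l\mid w_U)\ge\eta d$.** Now $d$ wrong votes are missing. We shall release a few members of $U$ and use their fields to turn many more votes outside $U$.

Let $\mathcal L$ be the set of $l\notin U$ with $H(w_l\mid w_U)\ge\eta/2K$. These members contribute at least $\eta d/2$ to the sum, and each contributes at most $\theta$. With (2) this gives
$$|\mathcal L|\ge4Ad\,e^{\sqrt{\ln K}},\qquad\|z_l\|\ge\zeta_0\quad(l\in\mathcal L).$$

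*Choice of a scale.* Put $\mu=\zeta_0/8K$. Let $M_l(i)$ be the maximum of $\mu$ and the $i$-th largest of the $|\gamma_{lk}|$, $k\in U$, with $M_l(i)=\mu$ for $i>m$. With $\delta_i=\ln[M_l(i)/M_l(i+1)]\ge0$, define
$$c_l(b)=\sum_{k\in U}\ln_+\frac{|\gamma_{lk}|}{M_l(b)}=\sum_{i<b}i\,\delta_i .$$
Since $\sum_{b>i}b^{-2}\le1/i$, we have
$$\sum_{b\ge1}\frac{c_l(b)}{b^2}\le\sum_i\delta_i\le\ln\frac\Lambda\mu\le C\ln K .$$
The sum of $1/b$ over the integers with $2AK/|\mathcal L|\le b\le K/d$ is at least $\ln(|\mathcal L|/4Ad)\ge\sqrt{\ln K}$. For one such $b$, the average of $c_l(b)$ over $\mathcal L$ is therefore at most $Cb\sqrt{\ln K}$. Fix this $b$.

Let $\mathcal L'$ consist of the $\lceil AK/b\rceil\le|\mathcal L|$ members of $\mathcal L$ with the smallest $c_l(b)$. Then $\sum_{\mathcal L'}c_l(b)\le CK\sqrt{\ln K}$. For $k\in U$ and $l\in\mathcal L'$ put
$$M_l=M_l(b),\qquad\tilde\gamma_{lk}=\min\{|\gamma_{lk}|,M_l\},\qquad t_k=t\min_{l\in\mathcal L'}\min\{1,M_l/|\gamma_{lk}|\} .$$
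We obtain
$$|\gamma_{lk}|\,t_k\le t\,\tilde\gamma_{lk},\qquad\prod_{k\in U}t_k\ge t^me^{-CK\sqrt{\ln K}}.\tag{5}$$

*A trial distribution.* Put each $k\in U$ into a set $\mathcal E$ independently with probability $1/b$. Given $\mathcal E$, draw the $y_k$ independently and uniformly:

* from $(-\tau,\tau)$ with $\tau=10t\sqrt{Kb}$, if $k\in\mathcal E$;
* from $(0,t_k)$, if $k\in U\setminus\mathcal E$;
* from $(0,t_0)$, if $k=0$.

The $h(z_l)$ keep their Gaussian law. For $l\in\mathcal L'$ we have $h(v_l)=D_l+Y_l$, where
$$Y_l=\sum_{k\in\mathcal E}\gamma_{lk}y_k+h(z_l),\qquad|D_l|\le t\|\tilde\gamma_l\|_1+\zeta_0/8 .$$
Let $s_l\ge\zeta_0$ be the standard deviation of $Y_l$ given $\mathcal E$. We claim that $|D_l|<s_l/2$ for a set of $\mathcal E$ of probability at least $1/8$.

If $M_l=\mu$, then $|D_l|\le\zeta_0/4$ and the claim is clear. Otherwise at least $b$ of the $\tilde\gamma_{lk}$ equal $M_l$. The variable $X=\sum_{k\in\mathcal E}\tilde\gamma_{lk}^2$ then has mean $\|\tilde\gamma_l\|_2^2/b\ge M_l^2$ and variance at most $M_l^2\,\mathbb EX\le(\mathbb EX)^2$. By Paley–Zygmund, $X\ge\mathbb EX/2$ with probability at least $1/8$. In that event
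$$s_l^2\ge\frac{\tau^2\|\tilde\gamma_l\|_2^2}{6b}\ge16\,t^2\|\tilde\gamma_l\|_1^2,$$
so $|D_l|\le3s_l/8$. This proves the claim.

By (4), each $l\in\mathcal L'$ has $h(v_l)>0$ with probability at least $3/256>1/100$. Hence, with probability at least $1/200$, at least $|\mathcal L'|/200\ge1000K/b$ of these fields are positive.

Moreover $\mathbb E|\mathcal E|\le K/b$ and $\mathbb E\|\sum_{\mathcal E}y_ku_k\|^2\le K\tau^2\Lambda^2/3b\le34K$. Each of these two quantities exceeds 800 times its bound with probability at most $1/800$. The terms outside $\mathcal E$ contribute at most $\sqrt K+1$ to $\|\sum y_ku_k\|$. So with probability at least $1/400$ we have $\|\sum y_ku_k\|^2\le CK$, and the number of members with $h(v_k)>0$ is at least
$$m-800K/b+1000K/b\ge m+d=r+1 .$$

*Comparison with the true law.* Fix an $\mathcal E$ for which this event has conditional probability at least $1/400$. The trial density of $y$ is at most $1/(t_0\prod_Ut_k)$. On the event, the true density is at least $e^{-CK}$ by (3). Using (1), (5) and $m\le K/2$ we find
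$$\varepsilon\ge e^{-CK}t_0\prod_{k\in U}t_k\ge K^{-K/4}e^{-CK\sqrt{\ln K}}>\varepsilon_0 .$$

**Case 3: $d\ge1$ and $\sum_{l\notin U}H(w_l\mid w_U)<\eta d$.** The sum is at least $H-m\ge d-1-\eta$, which forces $d=1$. Thus $m=r$ and $H(w_U)\ge r-2\eta$. By Pinsker's inequality the law of $w_U$ is within total variation distance $1/100$ of the uniform law.

Under the uniform law, $|\sum x_kv_k|$ is distributed as $|\sum x_k\xi_k|$ with independent fair signs $\xi_k$, $k\in U\cup\{0\}$. By (4), under $p$ it is at least $\|x\|_2/2$ with probability at least $3/16-1/100>1/8$. So the Gram matrix of these $v_k$ has all eigenvalues at least $1/32$. By (3),
$$\text{the density of }y\text{ is at least }e^{-CK}\text{ on }[-1,1]^{r+1}.\tag{6}$$

Fix $l\notin U$ and write $\gamma_k=\gamma_{lk}$, $\zeta=\|z_l\|$. We show that one coefficient dominates. This step is an elementary variant of the theorem of Friedgut et al [2002]. Since $|v_l|=1$, Chebyshev's inequality and the total variation bound give
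$$\operatorname{Prob}\Big(\big||\textstyle\sum\gamma_k\xi_k|-1\big|>20\zeta\Big)\le\frac1{400}+\frac1{100}=\frac1{80}.$$
Order the coefficients by decreasing modulus. Let $f_1$ and $f_2$ be the parts of $\sum\gamma_k\xi_k$ with odd and even rank, and $s_1\ge s_2$ their standard deviations. The variables $f_1+f_2$ and $f_1-f_2$ have the same law. So with probability at least $39/40$,
$$2\min\{|f_1|,|f_2|\}=\big||f_1+f_2|-|f_1-f_2|\big|\le40\zeta .$$
By (4) and independence, $|f_1|\ge s_1/2$ and $|f_2|\ge s_2/2$ hold together with probability at least $9/256>1/40$. Hence $s_2\le40\zeta$.

If $\gamma_j$ has the largest modulus, then $\sum_{k\ne j}\gamma_k^2\le2s_2^2$. Therefore
$$\sum_{k\ne j}|\gamma_k|\le57\sqrt K\,\zeta,\qquad\|v_l-\gamma_jv_j\|\le58\sqrt K\,\zeta .$$
It follows that $|\gamma_j|\le59\sqrt K$, and that $w_l$ is within $116\sqrt K\zeta$ of $w_l^*=\pm w_j$ for a suitable sign.

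If $\zeta>0$, consider the event
$$0<y_j<\frac{\zeta}{59\sqrt K},\qquad0<y_k<1\quad(k\ne j),\qquad h(z_l)>58\sqrt K\,\zeta .$$
It implies $h(v_l)>0$ and hence (1). By (6) its probability is at least $e^{-CK}\zeta$. This proves $\|w_l-w_l^*\|\le e^{CK}\varepsilon$.

The fields of two unit vectors differ in sign with probability at most half the distance of the vectors. Hence $w^*$ has error at most $e^{CK}\varepsilon_0$. But the output of $w^*$ depends only on the signs of the $y_k$, so by (6) its error is either zero or at least $e^{-CK}$. For large $C_0$ it is zero. ∎

Under the hypotheses of Proposition 1, each $w_l$ differs from $w_l^*$ with probability at most $e^{CK}\varepsilon^2$. Since $H_2(x)\le Cx^{2/3}$, we get $H\le r+e^{CK}\varepsilon^{4/3}$. For large $C_0$, therefore,
$$\varepsilon\le\varepsilon_0\quad\Longrightarrow\quad H\le r+\varepsilon/16 .\tag{7}$$
Distinct vectors $w_l\ne w_l^*$ have distance at least $2/\sqrt N$, so also
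$$0<\varepsilon\le\varepsilon_0,\quad H\ge r-\eta\quad\Longrightarrow\quad\varepsilon\ge e^{-CK}/\sqrt N .\tag{8}$$

## 4 Balanced groups

Why does the transition come so late? Take about $K/2$ members whose weight vectors sum to zero. This constraint costs only $O(\ln K)$ bits per site, yet it makes a nearly unanimous vote of the group extremely rare. The teacher's copies then need slightly less than a majority, and the entropy rises above $r$.

**Proposition 2.** *W.h.p. $Z\ge2^{(r+1)N}$ for all $P\le a_-N/\lambda$.*

*Proof.* Since $Z$ decreases with $P$, it suffices to treat the largest $P$. Retain each example independently with probability $\lambda$, and let $Z'$ count the students without an error on the retained examples. Then $Z$ is the average of $Z'$ over the retention. By Markov's inequality, a bound $Z'\ge x$ w.h.p. implies $Z\ge x/2$ w.h.p.

The law of $Z'$ does not depend on $\boldsymbol B$, so we take $\boldsymbol B$ uniformly random. We use a counting argument familiar from Bayesian learning [Haussler et al 1994]. A set of at most $N/6$ inputs, chosen independently of $\boldsymbol B$, divides $\{\pm1\}^N$ into at most $2^{N/6}$ cells of perceptrons with equal outputs. Hence
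$$\operatorname{Prob}\big(\text{the cell of }\boldsymbol B\text{ has fewer than }2^{3N/4}\text{ elements}\big)\le2^{-N/12}.\tag{9}$$

If $a_-=1/8$, w.h.p. at most $N/6$ examples are retained. Taking all members from the cell of $\boldsymbol B$ gives $Z'\ge2^{3KN/4}\ge2^{(r+5/4)N}$. For large $C_0$ this covers all $K$ below any given constant, so we may now assume that $K$ is large.

Let $m$ be the even number among $r-1$ and $r$. Put $L=2\lceil\log_2K\rceil+4$ and $n=m-L$. A *balanced group* consists of $m$ members with $\sum_{k\le m}\boldsymbol W_k=0$. There are $\binom m{m/2}^N\ge(2^m/K)^N$ such groups. Call an input *risky* for a group if at least $n$ of its members vote alike. Neither notion involves $\boldsymbol B$.

For a uniformly random group the mutual overlaps converge to $-1/(m-1)$. The limiting fields are proportional to $g_k-\bar g$, where $g_1,\dots,g_m$ are independent standard Gaussians with average $\bar g$. Any $n$ of the $g_k-\bar g$ have a covariance matrix with determinant $L/m$ and inverse $I+\boldsymbol 1\boldsymbol 1^T/L$. They are all positive with probability at most
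$$\sqrt{\frac mL}\,(2\pi)^{-n/2}\int_{y>0}e^{-(\sum y_k)^2/2L}\,dy\le\sqrt m\,\Big(\frac Ln\Big)^{n/2}.$$
Here we used $x^2/2L\ge x\sqrt{n/L}-n/2$ and $e<2\pi$. The limiting probability of a risky input therefore satisfies
$$\varrho\le2\binom mL\sqrt m\,\Big(\frac Ln\Big)^{n/2}\le\exp\Big[-\frac K4(\ln K-\ln\ln K)+CK\Big].$$
For large $C_0$ this gives $a_-\varrho\le1/8$. So w.h.p. a random group has at most $N/6$ retained risky inputs. By (9), w.h.p. at least $2^{3N/4}$ perceptrons agree with $\boldsymbol B$ on these inputs. By Markov's inequality, w.h.p. this holds for at least half of all groups.

Complete such a group by $L$ of these perceptrons and $K-m-L$ copies of $\boldsymbol B$. On a retained risky input, at most $m\le r$ members are wrong. On an input which is not risky, at most $(n-1)+L<r$ are wrong. All retained examples are thus classified correctly, and
$$Z'\ge\tfrac12\,(2^m/K)^N\,2^{3LN/4}\ge\tfrac12\,2^{(r+2)N}.\qquad∎$$

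## 5 First order transition

We now prove Theorem 1. Split $Z=Z_0+Z_{\rm gap}+Z_>$ according to $\varepsilon_g=0$, $0<\varepsilon_g\le\varepsilon_0$ and $\varepsilon_g>\varepsilon_0$. The term $Z_0\ge2^{rN}$ is the number of perfect students and does not depend on $P$. The other two terms decrease with $P$. For a fixed student the average over the examples is
$$\mathbb E\,e^{-\beta\varepsilon_t}=(1-\lambda\varepsilon_g)^P\le e^{-\lambda P\varepsilon_g}.\tag{10}$$

*The gap.* Let $P_1=\lfloor N/8\lambda\rfloor$. Summing (10) over types and using (7) and (8), we obtain
$$\mathbb EZ_{\rm gap}(P_1)\le e\,(N+1)^{2^K}\,2^{rN}\Big[2^{-\eta N}+\exp\big(-e^{-CK}\sqrt N/16\big)\Big]=o(Z_0).$$
By monotonicity, $Z_{\rm gap}/Z\to0$ uniformly for $P\ge P_1$. For $P\le a_-N/\lambda$, a range which includes all $P\le P_1$, Eq. (7) and Proposition 2 give w.h.p.
$$\frac{Z_0+Z_{\rm gap}}Z\le(N+1)^{2^K}\,2^{-15N/16}.\tag{11}$$
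This proves (a).

*The position.* Define $P^*$ as the first $P$ with $Z_>(P)\le Z_0$. By (11), w.h.p. $P^*>a_-N/\lambda$. At $P=\lfloor a_+N/\lambda\rfloor$, Eq. (10) gives $\mathbb EZ_>\le e\,(2/e)^{KN}\to0$. This proves (b).

*The width.* Put $\omega=e^{\lambda\varepsilon_0n/4}$, and let $P'$ be the first $P$ with $Z_>(P)\le\omega Z_0$. This is a stopping time. Each further example multiplies the conditional mean of $Z_>$ by at most $e^{-\lambda\varepsilon_0}$. Hence
$$\operatorname{Prob}\big(Z_>(P'+n-1)>Z_0/\omega\big)\le\omega^2e^{-\lambda\varepsilon_0(n-1)}\to0 .$$
So w.h.p. $P'\le P^*\le P'+n-1$, and therefore
$$Z_>(P^*-n)>\omega Z_0,\qquad Z_>(P^*+n)\le Z_0/\omega .$$
Together with (a), this gives $\varepsilon_g>\varepsilon_0$ at $P^*-n$ and $\varepsilon_g=0$ at $P^*+n$.

Finally, by (10) the students with $\varepsilon_g>2K/a_-$ have vanishing total weight at $P=\lfloor a_-N/2\lambda\rfloor$, and hence at all larger $P$. Since $Z\ge1$, this completes (c). ∎

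## 6 Perfect students

For Theorem 2 we may ignore the types with $H<r-\eta$, which contain $o(2^{rN})$ students. Every other perfect student satisfies $w=w^*$ by Proposition 1.

For $k\in U\cup\{0\}$, let $n_k$ be the number of members equal to $\pm w_k$, and let $c_k$ be the sum of their signs. The total vote is $\sum c_k\operatorname{sign}h(w_k)$, and all sign patterns occur. So the student is perfect exactly if $c_0\ge1+\sum_U|c_k|$.

For $k\in U$ we have $n_k+|c_k|\ge2$, with equality only for a single member or an antiparallel pair. Consequently
$$2r+1=n_0+\sum_Un_k\ \ge\ 1+\sum_U(n_k+|c_k|)\ \ge\ 2r+1 .$$
Equality holds throughout. This leaves $j=n_0=c_0$ copies, $j-1$ single members and $r+1-j$ pairs.

There are $\mathcal N_j$ ways to assign these roles, and each assignment yields $2^{rN}$ perfect students. For all but $O(K^2\,2^{(r-1)N})$ of them no further vectors coincide up to sign, so the assignment can be read off from the student. This proves Theorem 2. ∎

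For $K=3$ we have $\mathcal N_1=\mathcal N_2=3$. The state $R_1=R_2=1$, $R_3=0$ named by Kinzel [1997] carries, with its permutations, half of the weight. The other half belongs to $R_1=1$, $Q_{23}=-1$ and its permutations. For large $K$ the ratio
$$\frac{\mathcal N_{j+1}}{\mathcal N_j}=\frac{2(r+1-j)}{j(j+1)}$$
decreases through one at $j\simeq\sqrt K$. Hence $j/\sqrt K$ concentrates at one.

## 7 Learning curve

It remains to prove Theorem 3. Let $D(p)=(K-H)\ln2$ be the relative entropy of $p$ with respect to the uniform law.

Take any law $q$ and a sequence of types converging to it. The training error, averaged over the students of one type, is a sum of $P$ independent bounded variables. Jensen's inequality and the law of large numbers give w.h.p.
$$Z\ge2^{KN}\exp\big(-N[D(q)+\beta\alpha\,\varepsilon(q)+o(1)]\big).$$
We compare this with (10) and use $\beta/\lambda\le1+\beta$. W.h.p. the type $p$ of the Gibbs student satisfies
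$$D(p)+a\,\varepsilon(p)\le D(q)+(1+\beta)\,a\,\varepsilon(q)+1 .\tag{12}$$
We make two choices of $q$.

1. Let the $w_k$ be independent with mean $R$, so that $D(q)\le KR^2$. Given $h(w_0)=s>0$, the votes are independent with mean at least $c\min\{Rs,1\}$. Hoeffding's inequality and integration over $s$ give $\varepsilon(q)\le C/(R\sqrt K)$. For $R=1$ the error is zero. With $R=\min\{1,a^{1/3}/\sqrt K\}$, the right side of (12) is at most $C_\beta a^{2/3}$.
2. Take $j=\min\{K,\lceil\sqrt{2K\ln a}\,\rceil\}$ copies of the teacher, and let the other members be independent and unbiased. Then $D(q)=j\ln2$ and $\varepsilon(q)\le1/a$, again by Hoeffding. For $a\ge2$ the right side of (12) is at most $C_\beta\sqrt{K\ln a}$.

This proves the upper bounds, and also $D(p)\le C_\beta a^{2/3}$. The lower bound now follows from the next statement.

**Proposition 3.** *If $D(p)\le D$ and $1\le D\le c\sqrt K$, then $\varepsilon(p)\ge c/\sqrt D$.*

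*Proof.* Subadditivity of entropy and Pinsker's inequality give $\sum R_k^2\le2D$. For a symmetric matrix $J$ with zero diagonal and Frobenius norm $\|J\|_F=1$, the Hanson–Wright inequality gives $\mathbb E\,e^{c\,w^TJw}\le2$ under the uniform law [Rudelson and Vershynin 2013]. The Gibbs variational inequality then gives $c\,\mathbb E_p\,w^TJw\le D+\ln2$. Hence $\|Q-I\|_F\le CD$.

Let $\delta$ be a small absolute constant and assume $D\le\delta\sqrt K$. Condition on $h(w_0)=s$ with $0<s<\delta/\sqrt D$. Discard the at most $8D\le K/2$ members with $|R_k|>1/2$. The other fields are
$$h(w_k)=R_ks+\sqrt{1-R_k^2}\;x_k ,$$
where the $x_k$ are standard Gaussians whose correlation matrix satisfies $\|\Gamma-I\|_F\le CD$. The total vote differs from $\sum\operatorname{sign}x_k$, in absolute mean, by at most $8D+2s\sum|R_k|\le C\delta\sqrt K$.

Write $x=Mg$ with $M=\Gamma^{1/2}$ and independent standard Gaussians $g_k$. Then $\|M-I\|_F\le\|\Gamma-I\|_F$. Put $\varphi(x)=\operatorname{sign}x-\sqrt{2/\pi}\,x$. For standard Gaussians with correlation $u$, the covariance of their $\varphi$-values is
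$$\kappa(u)=\tfrac2\pi(\arcsin u-u),\qquad|\kappa(u)|\le u^2,\qquad\kappa(1)-\kappa(u)\le\sqrt{2-2u}.$$
Since $\sum_k(2-2M_{kk})=\|M-I\|_F^2$, we obtain
$$\mathbb E\Big(\sum_k[\varphi(x_k)-\varphi(g_k)]\Big)^2\le3\|\Gamma-I\|_F^2+2\sqrt K\,\|M-I\|_F\le C\delta K .$$
Up to an error of absolute mean $C\sqrt{\delta K}$, the total vote therefore equals
$$Y=\sum_k\Big[\sqrt{2/\pi}\,(M\boldsymbol 1)_k\,g_k+\varphi(g_k)\Big].$$
The terms of $Y$ are independent and symmetric. Each has variance at least $1-2/\pi$, and fourth moment at most $C$ times its squared variance. By Paley–Zygmund, $Y\le-c_1\sqrt K$ with probability at least $c_1$, for an absolute constant $c_1>0$.

For small $\delta$, Markov's inequality shows that the total vote is negative with conditional probability at least $c_1/2$. The chosen interval for $s$ has probability at least $c/\sqrt D$. ∎

## 8 Summary

The jump to perfect generalization found for three hidden units at high temperature is a property of every binary committee machine with odd $K\ge3$ learning a perceptron.

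1. It occurs at all temperatures, within a window of examples that does not grow with $N$.
2. Its position $a_c=\lambda P^*/N$ satisfies $\ln a_c\sim\frac14K\ln K$. A balanced group of members keeps imperfect students dominant up to this scale.
3. Beyond the transition, a wide student represents the teacher mainly by cancellation.
4. Before it, at positive temperature, the error already follows a power law independent of the width.

These statements concern equilibrium with Gaussian inputs, with $N\to\infty$ taken before $K\to\infty$. The bounds $a_\pm$ do not give useful numerical values for small $K$. The number of further transitions below $a_c$, and the validity of Theorem 3 at zero temperature, remain open.

## Literature

Aubin, B., A. Maillard, J. Barbier, F. Krzakala, N. Macris and L. Zdeborová, 2018, arXiv:1806.05451

Barbier, J., F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, 2019, Proc. Natl. Acad. Sci. USA **116**, 5451

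Buzaglo, G., I. Harel, M. Shpigel Nacson, A. Brutzkus, N. Srebro and D. Soudry, 2024, arXiv:2402.06323

Cover, T. M. and J. A. Thomas, 2006, Elements of Information Theory, 2nd ed. (Wiley)

Friedgut, E., G. Kalai and A. Naor, 2002, Adv. Appl. Math. **29**, 427

Györgyi, G., 1990, Phys. Rev. **A 41**, 7097

Haussler, D., M. Kearns and R. Schapire, 1994, Machine Learning **14**, 83

Haussler, D., M. Kearns, H. S. Seung and N. Tishby, 1996, Machine Learning **25**, 195

Kinzel, W., 1997, Phase transitions of neural networks, arXiv:cond-mat/9704098

Rudelson, M. and R. Vershynin, 2013, Electron. Commun. Probab. **18**, no. 82

Schwarze, H. and J. Hertz, 1993, Advances in Neural Information Processing Systems **6**, 399

Schwarze, H., M. Opper and W. Kinzel, 1992, Phys. Rev. **A 46**, R6185

Seung, H. S., H. Sompolinsky and N. Tishby, 1992, Phys. Rev. **A 45**, 6056

Vaintrob, D. and K. Hänni, 2026, arXiv:2607.05735
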